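\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\CC}{\mathbb{C}}\newcommand{\FF}{\mathbb{F}}
\newcommand{\QQ}{\mathbb{Q}}\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}\newcommand{\LL}{\mathbb{L}}\newcommand{\MM}{\mathbb{M}}
\newcommand{\bC}{\mathbf{C}}\newcommand{\bD}{\mathbf{D}}\newcommand{\bG}{\mathbf{G}}
\newcommand{\bK}{\mathbf{K}}\newcommand{\bL}{\mathbf{L}}\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Sub}{Sub}\DeclareMathOperator{\Uch}{Uch}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PGL}{PGL}
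\DeclareMathOperator{\Sp}{Sp}\DeclareMathOperator{\SO}{SO}
\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon\let\la=\lambda\let\ka=\kappa\let\si=\sigma
\let\om=\omega\let\Om=\Omega\let\vhi=\varphi\let\wt=\widetilde
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}
\newtheorem{conjA}[thmA]{Conjecture}
\newtheorem{corA}[thmA]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The strong subnormaliser conjecture]{The strong subnormaliser conjecture\\
 for groups of Lie type\\ with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be the finite group of fixed points of a simple algebraic group under
a Steinberg map, and suppose that its Sylow $\ell$-subgroups are abelian. We
prove the strong form of the subnormaliser conjecture at $\ell$ for all
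irreducible characters of $G$, with no assumption on the centre. Malle had
established it for the unipotent characters. The proof combines a Jordan
decomposition for generic subnormalisers with a normalisation of
$d$-Harish-Chandra theory that does not depend on the ambient group. As a
consequence, the strong picky conjecture holds for these groups at all
non-defining primes $\ell\ge5$.
\end{abstract}

\maketitle

\section{Introduction}

Most local-global conjectures for finite groups concern character degrees.
Moret\'o and Rizo have proposed one about character values. Let $\ell$ be a
prime and $x$ an $\ell$-element of a finite group $G$. The
\emph{subnormaliser} $\Sub_G(x)$ can be defined as the subgroup generated by
the normalisers of all Sylow $\ell$-subgroups containing $x$
\cite[Prop.~2.6]{Ma25}. Write $\Irr^x(G)$ for the set of $\chi\in\Irr(G)$ with
$\chi(x)\ne0$.

\begin{conjA}[Moret\'o--Rizo, see \cite{Mo26}]\label{conj}
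There is a bijection $f:\Irr^x(G)\to\Irr^x(\Sub_G(x))$ with
$f(\chi)(1)_\ell=\chi(1)_\ell$ and $\QQ(f(\chi)(x))=\QQ(\chi(x))$ for all
$\chi$.
\end{conjA}

The \emph{strong} form asks that $f(\chi)(x)=\pm\chi(x)$. When $x$ lies in only
one Sylow $\ell$-subgroup it is called \emph{picky}, and one speaks of the
(strong) picky conjecture. For non-abelian Sylow subgroups the strong form is
known to fail, and \cite{MS25} reports that Rossi has announced a
counter-example to the weak form as well.

There are positive results for symmetric groups \cite{MM25} and for
$\ell$-solvable groups \cite{MNR,So26}. For groups of Lie type in
characteristic $p\ne\ell$, two papers are closest to this one. Malle and
Schaeffer Fry \cite{MS25} prove the picky conjecture. They obtain its strong
form in favourable cases, such as $\ell=2$ or when the order of $q$ modulo
$\ell$ is a regular number, and in general under unproved hypotheses on Jordan
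decomposition and Lusztig induction. Malle \cite{Ma26b} proves the strong form
for all $\ell$-elements when Sylow $\ell$-subgroups are abelian, but only for
unipotent characters. He suggests that an extension to all characters might be
possible, at least when the centre is connected. We prove this extension, for
an arbitrary centre.

\begin{thmA}\label{thm:main}
Let $\bG$ be a simple algebraic group with Steinberg map $F$, and let $\ell$ be
a prime such that $G=\bG^F$ has abelian Sylow $\ell$-subgroups. For every
$\ell$-element $x\in G$ there are a bijection
$$f:\Irr^x(G)\to\Irr^x(\Sub_G(x))$$
and signs $\eps_\chi$ such that for all $\chi\in\Irr^x(G)$
\begin{enumerate}[\rm(1)]
\item $f(\chi)(1)_\ell=\chi(1)_\ell$; and
\item $f(\chi)(xy)=\eps_\chi\chi(xy)$ for all semisimple $\ell'$-elements
 $y\in C_G(x)$.
\end{enumerate}
In the one case $G=G_2(4)$, $\ell=5$, $\Sub_G(x)=J_2$ we assert {\rm(2)} only
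for $y=1$. The strong subnormaliser conjecture thus holds at $\ell$ for $G$,
and also for $G/Z$ for every $Z\le Z(G)$.
\end{thmA}

On unipotent characters $f$ can be taken to be Malle's bijection
(Remark~\ref{rem:unip}), which also respects blocks, character fields over
$\QQ_\ell$, and the values at $xy$ for non-semisimple $y$. We do not prove these
three refinements for the other characters.

For simply connected $\bG$ and non-defining $\ell\ge5$, picky elements exist
only if Sylow $\ell$-subgroups are abelian \cite[Thm~5.9]{Ma25}. So the
hypotheses of \cite{MS25} can be removed:

\begin{corA}
If $\bG$ is simple and simply connected, then the strong picky conjecture holds
for $\bG^F$ at every non-defining prime $\ell\ge5$.
\end{corA}

Theorem~\ref{thm:main} comes from a result that makes no assumption on Sylow
subgroups. To a $d$-split Levi subgroup $\bC$, Malle attaches a connected
reductive group $\bS$ with $\bC\le\bS\le\bG$, and the \emph{generic
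subnormaliser} $H=N_G(\bS)$; see Section~\ref{sec:setting}. Let $\Irr(G\mid\bC)$
consist of the constituents of the Deligne--Lusztig characters
$R_{\bT'}^\bG(\theta)$ with $\bT'\le\bC$. Let $\Irr(H\mid\bC)$ consist of the
$\chi\in\Irr(H)$ whose restriction to $S=\bS^F$ is not orthogonal to all
$R_{\bT'}^\bS(\theta)$ with $\bT'\le\bC$.

\begin{thmA}\label{thm:generic}
Let $\bG$ be simple with a Frobenius map $F$ over $\FF_q$, let $d\ge1$, and let
$\bC$ be a $d$-split Levi subgroup. There are a bijection
$f:\Irr(G\mid\bC)\to\Irr(H\mid\bC)$ and signs $\eps_\chi$ such that
\begin{enumerate}[\rm(1)]
\item $\langle f(\chi)|_S,R_{\bT'}^\bS(\theta)\rangle
 =\eps_\chi\langle\chi,R_{\bT'}^\bG(\theta)\rangle$ for all $F$-stable maximal
 tori $\bT'\le\bC$ and all $\theta\in\Irr(\bT'^F)$;
\item if $g\in\bC^F$ is semisimple with $C_\bG^\circ(g)\le\bC$, then $f$ induces
 a bijection $\Irr^g(G)\to\Irr^g(H)$, and $f(\chi)(g)=\eps_\chi\chi(g)$; and
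\item $f(\chi)(1)_\ell=\chi(1)_\ell$ for each odd prime $\ell$ modulo which $q$
 has order $d$.
\end{enumerate}
\end{thmA}

The overall plan, comparing $G$ and $H$ through relative Weyl groups, is that
of \cite{Ma26b}. Values on semisimple elements depend only on multiplicities in
Deligne--Lusztig characters, so we never need Jordan decomposition to commute
with Lusztig induction. There are two main new steps. Theorem~\ref{thm:jordan}
is a Jordan decomposition for $H$; it relies on results of Cabanes and Sp\"ath
from the proof of the McKay conjecture. Proposition~\ref{prop:norm} chooses the
isometries of Brou\'e--Malle--Michel coherently, so that they can be compared in
two groups with a common Levi subgroup. Theorems~\ref{thm:generic}
and~\ref{thm:main} are proved in Section~\ref{sec:conj}. The second also uses
the determination of subnormalisers in \cite{Ma26a}.

\section{Generic subnormalisers and their characters}\label{sec:gen}

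\subsection{The structure of generic subnormalisers}\label{sec:setting}

Let $\bG$, $F$, $d$, $\bC$ be as in Theorem~\ref{thm:generic}, in
characteristic $p$. Groups of $F$-fixed points are denoted by the corresponding
light letters. Fix a Sylow $d$-torus $\bT_d\le\bC$ and an $F$-stable maximal
torus $\bT\ge\bT_d$. Set
$$\bL_0=C_\bG(\bT_d),\quad N=N_G(\bT_d),\quad
 \bS=\langle\bC^n\mid n\in N\rangle,\quad H=SN,\quad A=H/S.$$
By \cite[Prop.~4.28]{Ma26a}, $\bS$ is $F$-stable and connected reductive, $\bC$
is $d$-split in $\bS$, and $H=N_G(\bS)$.

Let $\Delta_C\subseteq\Delta_S\subseteq\Delta$ and $W_C\le W_S\le W$ be the root
systems and Weyl groups of $\bC,\bS,\bG$. On $V=X(\bT)\otimes\CC$ the map $F$
acts as $q\phi$ with $\phi$ of finite order. Fix a primitive $d$th root of unity
$\zeta$. For $\si\in W\phi$ let $V(\si)$ be its $\zeta$-eigenspace, and put
$V_d=V(\phi)$. The pointwise stabiliser $W_U$ of a subspace $U$ is the Weyl
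group of $\Delta\cap U^\perp$. We have $W_C=W_{U_C}$ for some $U_C\le V_d$, and
$A\cong W_H/W_S$ where $W_H:=W_SN_W(V_d)$.

The group $W_d=N/L_0$ is a reflection group on $V_d$. Its reflecting
hyperplanes are the intersections of $V_d$ with the root hyperplanes not
containing it \cite{LS99}. Thus each root outside $\bL_0$ belongs to one
hyperplane of $W_d$, and $\bC$ corresponds to a parabolic subgroup of $W_d$.
The \emph{$d$-rank} of a group is the multiplicity of $\Phi_d$ in its order
polynomial.

For classical $G$, the natural module is a sum
$E=E_0\oplus E_1\oplus\dots\oplus E_a$, orthogonal if there is a form. Here
$\bL_0$ acts as the classical group on $E_0$ and as a torus on each of the
isometric spaces $E_1,\dots,E_a$, which $N$ permutes. The group $W_d$ is
$G(m,1,a)$, except that it is $G(2e,2,a)$, with $2e=\dim E_1$, in type $D$ when
$E_0=0$ \cite[\S3.5]{GM20}. Put $E_+=E_1\oplus\dots\oplus E_a$. For $p=2$ we
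regard type $B$ as type $C$.

The next list is essentially contained in \cite{Ma26a}. We include a proof
since we need its last assertion, and since our answer differs for $E_8$.

\begin{prop}\label{prop:list}
If $\bL_0\ne\bS\ne\bG$, then one of the following holds.
\begin{enumerate}[\rm(a)]
\item $\bS$ is the connected stabiliser of $E_0\oplus E_+$; or $p=2$, $\bG$ is
 symplectic and $\bS=\Sp(E_0)\times\SO(E_+)$. Here $|A|=2$ if the factor on
 $E_+$ is orthogonal, and $A=1$ otherwise.
\item $E_0=0$ and $\bS$ is the connected stabiliser of
 $E_1\oplus\dots\oplus E_a$. Here $A=\fS_a$ in types $A,C$, and $A=W(D_a)$ in
 type $D$.
\item $G$ has untwisted type $D_{2e}$. Either $e$ is odd, $\bS$ is a Levi
 subgroup of type $A_{2e-1}$ and $|A|=2$; or $e$ is even, $\bS$ has type
 $D_eD_e$ with factors interchanged by $F$, and $A=W(D_2)$.
\item $G$ is exceptional, and $(G,[\bS,\bS],A)$ has one of the types
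 $(G_2\text{ or }\tw3D_4,\,A_2^\pm,\,C_2)$,
 $(F_4\text{ or }E_6^\pm,\,D_4,\,\fS_3)$,
 $(F_4\text{ or }E_6^\pm,\,\tw3D_4,\,C_3)$, $(E_7,\,E_6^\pm,\,C_2)$.
\end{enumerate}
Moreover, whenever $\bS\ne\bG$, one of the following holds:
\begin{enumerate}[\rm(i)]
\item $[\bC,\bC]$ has $d$-rank at most $1$;
\item each $F$-simple factor of $[\bC,\bC]$ of positive $d$-rank has a type
 $A_n(\pm q^e)$ with $\pm\zeta^e=1$;
\item $[\bC,\bC]$ has type $\tw3D_4$ and $d\in\{3,6\}$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\bC=\bL_0$ then (i) holds, so assume $\bL_0\neq\bC$ and $\bS\ne\bG$. If the
hyperplanes of $\bC$ met every $W_d$-class, then $\bS$ would contain all root
subgroups. Now $W_d$ has at most two classes of hyperplanes, except for
$G(2e,2,2)$, whose proper parabolic subgroups have rank at most one. So $W_d$
has several classes and $\bC$ involves exactly one of them.

Let $G$ be classical. If $\bC$ involves the coordinate hyperplanes, then (i)
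holds, and $\bS$ is generated by $\bL_0$ and the classical groups on the spaces
$E_0\oplus E_i$. This forces $E_0=0$ and gives (b). Otherwise $\bC$ is a product
of the group on $E_0$ and groups $\GL_{a_i}(\pm q^e)$, so (ii) holds. The roots
joining distinct $E_i$, $i\ge1$, generate the classical group on $E_+$, or
$\SO(E_+)$ in the symplectic case with $p=2$. This gives (a), unless
$W_d=G(2e,2,2)$, where these roots split into two classes. In that case label
the weights on $E_1,E_2$ as $x_i,y_i$ ($i\in\ZZ/2e$) according to their
restrictions to $V_d$, so that $x_{i+e}=-x_i$ and $y_{i+e}=-y_i$. Up to a graph
automorphism our class consists of the $x_i-y_j$ with $i\equiv j\pmod2$. This
gives (c).

Let $G$ be exceptional. By \cite[Tab.~1 and~3]{BMM93}, $W_d$ has two classes
only in the following cases, in all of which $\bL_0=\bT$. The last column gives
the numbers of roots belonging to the two classes.
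$$\begin{array}{llll}
G&d&W_d&\text{roots}\\ \hline
G_2;\ \tw3D_4&1,2&W(G_2)&6+6;\ 6+18\\
F_4&1,2;\ 3,6&W(F_4);\ G_5&24+24\\
E_6&2;\ 6&W(F_4);\ G_5&24+48\\
\tw2E_6&1;\ 3&W(F_4);\ G_5&24+48\\
E_7&3,6&G_{26}&72+54\\
E_8&8;\ 12&G_9;\ G_{10}&144+96
\end{array}$$
Apart from $E_8$, the first set is a closed subsystem of the type given in (d).
In $G_2$ and $F_4$ the second set consists of the short roots. These generate
$\bG$ unless $p=3$, respectively $p=2$, when they generate a subgroup of the
same type as the long ones. In simply laced types the root subgroups outside a
proper closed subsystem generate a normal subgroup, hence $\bG$.

In $E_8$ with $d=8$ there are $6$ hyperplanes carrying a $D_4$ and $12$ carrying
an $A_1^4$. For $d=12$ there are $6$ carrying a $D_4$ and $8$ carrying an
$A_2^2$. A proper closed subsystem with at least $96$ roots has type $E_7$,
$E_7A_1$ or $D_8$. The first two single out a line and so are not
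$\phi$-stable, as $\phi$ has characteristic polynomial $\Phi_d^2$. The
stabiliser $W(D_8)$ of the third has no element with characteristic polynomial
$\Phi_{12}^2$. For $\Phi_8^2$ the centraliser in $W(D_8)$ is $G(8,2,2)$, of
order $64<|G_9|$. So either class generates $E_8$.

Finally, the parabolic subgroups of rank at least $2$ that involve only a class
occurring in (d) are $\fS_3<W(F_4)$ and $G_4<G_{26}$. They give (ii) and (iii).
\end{proof}

\subsection{A multiplicity one result}

We quote three theorems. Let $\bK$ be connected reductive with a Frobenius map,
$\bK\le\wt\bK$ a regular embedding, and $\bK'$ the simply connected cover of
$[\bK,\bK]$.
\begin{itemize}
\item[(L)] Irreducible characters of $\wt K$ restrict without multiplicities to
 $K$, and even to the image of $K'$. See \cite{Lu88} and
 \cite[Prop.~1.7.13, Thm~1.7.15]{GM20}.
\end{itemize}
Now let $\bK$ be simple and simply connected. Let $\mathcal O$ be the group of
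graph and field automorphisms of $K$ defined by an $F$-stable pinning.
\begin{itemize}
\item[(A)] $\Irr(K)$ has an $\mathcal O$-stable transversal for the action of
 $\wt K$, whose members extend to their stabilisers in $K\rtimes\mathcal O$.
\item[(B)] Let $\wt L$ and $\wt N$ be the centraliser and normaliser in $\wt K$
 of a Sylow $d$-torus of $\bK$, and put $N_K=\wt N\cap K$. Every irreducible
 character of $N_K$ or of $\wt L$ extends to its stabiliser in $\wt N$. For
 $\wt L$ this can be done by a map $\Lambda$ that is equivariant under
 $\Irr(\wt N/N_K)\rtimes\wt N$.
\end{itemize}
Statement (A) is Condition $\mathbf A(\infty)$, completed in
\cite[Thm~A]{Sp23}. Statement (B) is Condition $\mathbf B(d)$, completed in
\cite{CS24}. The introduction of \cite{CS24} states both and gives the sources
for the individual types, among them \cite{Sp09,MS16,CS17a,CS17b,CS19}.

For $\psi\in\Irr(S)$ let $\bar\psi$ be the sum of its distinct conjugates under
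diagonal automorphisms. By (L), this is the restriction of an irreducible
character of $\wt S$, for any regular embedding $\bS\le\wt\bS$.

\begin{prop}\label{prop:one}
For each $\psi\in\Irr(S)$, the character $\Ind_S^H(\bar\psi)$ has an
irreducible constituent of multiplicity one.
\end{prop}

\begin{proof}
It is enough to find such a constituent after restriction to a subgroup.
Passing to the simply connected cover of $\bG$ does not change $A$, and by (L)
it turns $\bar\psi$ into a character of the same form. So we may assume that
$\bG$ is simply connected. We may also assume $A\ne1$.

\emph{Step 1: the case $\bS=\bL_0$.} Apply (B) to $\bG$ and write
$\bar\psi=\wt\psi|_{L_0}$ with $\wt\psi\in\Irr(\wt L)$. Then
$\Ind_{L_0}^N(\bar\psi)=\sum_\eta\eta(1)\,\xi_\eta|_N$, where
$\eta\in\Irr(\wt N_{\wt\psi}/\wt L)$ and $\xi_\eta\in\Irr(\wt N)$ is induced from
$\Lambda(\wt\psi)\eta$. By (B), $\xi_1|_N$ is multiplicity free. If it shares a
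constituent with $\xi_\eta|_N$, then $\xi_\eta=z\xi_1$ for some
$z\in\Irr(\wt N/N)$. This character is induced from $\Lambda(z\wt\psi)$, so
$z\wt\psi$ is conjugate to $\wt\psi$. Equivariance gives $\xi_\eta=\xi_1$. Hence
the constituents of $\xi_1|_N$ have multiplicity one.

\emph{Step 2: a criterion.} The claim follows from this condition:
\begin{itemize}
\item[(P)] $H=SB$ for a subgroup $B$ that fixes an $F$-stable pinning of $\bS$,
 and every character $\om\in\Irr(Z)$ of $Z:=B\cap S\le Z(\bS)$ extends to
 $B_\om$.
\end{itemize}
Indeed, let $\pi:\bS'\to[\bS,\bS]$ be the simply connected cover. The group $B$
acts on $S'$ by permuting its factors and by graph and field automorphisms. By
(A) and the character theory of wreath products, $\Irr(S')$ has a $B$-stable
transversal for the diagonal automorphisms. Its members extend to their
stabilisers in $S'\rtimes B$, with $Z$ in the kernel. Let $\psi'$ be the member
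below $\bar\psi$, and let $\om\in\Irr(Z)$ lie below $\psi$.

Put $S_0=\pi(S')Z$ and $H_0=\pi(S')B$, and let $\psi_0=\psi'\om\in\Irr(S_0)$. The
product of the extensions of $\psi'$ and $\om$ descends to an extension of
$\psi_0$ to its stabiliser in $H_0$. Let $\chi_0\in\Irr(H_0)$ be induced from it.
By (L), $\bar\psi|_{S_0}$ is the sum of the distinct diagonal conjugates of
$\psi_0$. Among these, only $\psi_0$ is $H_0$-conjugate to $\psi_0$. So $\chi_0$
occurs once in $\Ind_{S_0}^{H_0}(\bar\psi|_{S_0})=\Ind_S^H(\bar\psi)|_{H_0}$.

It remains to check (P) in the cases of Proposition~\ref{prop:list}. Its
extension requirement is automatic if $A$ has cyclic Sylow subgroups or if $B$
is abelian.

\emph{Step 3: exceptional groups.} The $S$-classes of $F$-stable pinnings form a
torsor under $D=H^1(F,Z(\bS))$. So $A$ fixes such a class if $H^1(A,D)=0$, and
then the stabiliser in $H$ of a pinning in that class serves as $B$. In $G_2$
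and $\tw3D_4$, the group $D$ is a $3$-group and $|A|=2$. In $F_4$, either $D=1$,
or $D=C_2^2$ with $A=\fS_3$ acting faithfully. In $E_6$ and $E_7$, $\bS$ is a
Levi subgroup, so $Z(\bS)/Z^\circ(\bS)$ is a quotient of both $Z(\bG)$ and
$Z(\bS')$; hence $D=1$. Thus $H^1(A,D)=0$ in all cases.

\emph{Step 4: linear, unitary and symplectic groups, and $p=2$.} Let $p=2$ and
$\bG$ not be of type $A$. Then $Z(\bS)$ is connected, and it is trivial if $A$ is
not cyclic. So we conclude as in Step~3.

Otherwise we are in case (b) of type $A$ or $C$. Take the same pinning on each
$E_i$. If the block permutation matrices lie in $G$, they form a suitable $B$
with $Z=1$. If not, then $p$ and $\dim E_i$ are odd. We let $B$ be the group
$B_1$ of signed permutation matrices of degree $a$ and determinant $1$, acting
on the blocks. Any character $\om$ of its diagonal subgroup is the product of
the entries over a subset $I$, unique up to complement. The determinant
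$\det_I$ on the coordinates in $I$ extends $\om$ to the stabiliser of $I$. There
$\det_I=\det_{I^c}$, so this extension is invariant in $B_\om$. As the index is
at most $2$, it extends to $B_\om$.

\emph{Step 5: spin groups with $p$ odd.} We work in the Clifford algebra. In
even dimension, the reflection in a rational non-singular vector fixes an
$F$-stable pinning of the spin group, on which it acts as the graph
automorphism.

In case (a), let $z$ be a non-singular vector of $E_0$ if $\dim E_0$ is even,
and the product of an orthogonal basis of $E_0$ otherwise. Choose $v\in E_+$ such
that $vz$ has norm $1$. Then $vz$ acts on $E_+$ as a reflection, and on $E_0$ as
a reflection or as $-1$. So $B=\langle vz\rangle$ works.

In case (b), choose an orthogonal basis $u_1,\dots,u_{2e}$ of
$E_1\otimes\overline\FF_q$ with $u_k^2=1$, such that $F$ fixes $u_k$ for $k<2e$
and $F(u_{2e})=\delta u_{2e}$ with $\delta=\pm1$. Let $u_{ik}$ be the copy of
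$u_k$ in $E_i$, and put
$$v_i=u_{i1},\qquad z_i=\prod_ku_{ik},\qquad
 t_{ij}=2^{-e}\prod_k(u_{ik}-u_{jk}).$$
Then $t_{ij}$ interchanges $E_i$ and $E_j$. The map $F$ fixes $v_i$ and multiplies
$z_i$ and $t_{ij}$ by $\delta$. The group
$\bar B=\langle-1,z_i,t_{ij},v_iv_j\rangle$ fixes an $F$-stable pinning of $\bS$.
It meets $\bS$ in $Z_1=\langle-1,z_i\rangle$, with quotient $W(D_a)$. Put
$B=\bar B^F$. This maps onto $W(D_a)$, and $Z=Z_1^F$. Let $\om\in\Irr(Z)$.

Suppose $\om(-1)=1$. Forgetting the reflections in the $v_i$ maps
$B/\langle-1\rangle$ to the group of all signed permutation matrices if
$\delta=1$, and to $B_1$ if $\delta=-1$. It maps $Z/\langle-1\rangle$
isomorphically onto the diagonal subgroup. So $\det_I$ yields an extension as in
Step~4.

Suppose $\om(-1)=-1$, and extend $\om$ to $\om_1\in\Irr(Z_1)$. Conjugation by $v_i$
normalises $B$, negates $z_i$ and fixes the other $z_j$. So we may assume that
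all $\om_1(z_i)$ are equal. Then $\bar B_{\om_1}=Z_1\langle t_{ij}\rangle$. Lifts
of disjoint transpositions commute, so the double cover
$\langle-1,t_{ij}\rangle$ of $\fS_a$ has a linear character that is non-trivial
on $-1$. Hence $\om_1$ extends to $\bar B_{\om_1}$, and we are done if
$B_\om=B_{\om_1}$. Otherwise $\delta=-1$, $a$ is even, and $B_\om$ is generated by
$B_{\om_1}$ and $c=v_1\cdots v_a$. Now $c$ anticommutes with all $z_i$ and
$t_{ij}$, so it centralises $B_{\om_1}=\langle-1,z_iz_j,z_it_{ij}\rangle$. Again
$\om$ extends.

In case (c), let $F_0$ be a split Frobenius map. If $e$ is even, use the notation
just introduced for $F_0$, with $a=2$ and $\delta=1$. By Lang's theorem we may
take $F=z_1t_{12}F_0$, up to a graph automorphism. Then
$B=\langle z_1t_{12},v_1v_2\rangle$ is abelian and satisfies (P). If $e$ is odd,
take $\bS$ to be a standard Levi subgroup. The product $w$ of the longest
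elements of $W$ and $W_S$ permutes the simple roots of $\bS$. Its canonical
representative $\dot w$ therefore preserves the standard pinning of $\bS$
\cite[9.3.5]{Spr98}. We may take $F=F_0$ or $F=\dot wF_0$, and
$B=\langle\dot w\rangle$.
\end{proof}

\subsection{Jordan decomposition for generic subnormalisers}

A \emph{twisted root system} is a pair $\KK=(\Sigma,c)$, where $c=W(\Sigma)\si$
is a coset of automorphisms of the root system $\Sigma$. The unipotent
characters of a reductive group over $\FF_q$ of type $\KK$, and Lusztig induction
between them, depend only on $\KK$, naturally with respect to isomorphisms
\cite[\S1]{BMM93}. We denote this set of characters by $\Uch(\KK)$. For
$\rho\in\ZZ\Uch(\KK)$ and $\si\in c$, let $m_\rho(\si)$ be the scalar product of
$\rho$ with the unipotent Deligne--Lusztig character of type $\si$.

Let $\bT^*$ be the torus dual to $\bT$. For $s\in\bT^*$ let $\Delta(s)$ be the set
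of roots whose coroots are trivial on $s$. We say that $\si\in W\phi$
\emph{fixes} $s$ if the corresponding twist of $F$ does. A pair $(\si,s)$ with
$\si\in W_S\phi$ fixing $s$ determines a Deligne--Lusztig character $R^\bS(\si,s)$.
It also determines the twisted root system
$$\KK(\si,s)=\big(\Delta_S\cap\Delta(s),\ W(\Delta_S\cap\Delta(s))\si\big)$$
of a connected centraliser in the dual of $\bS$. For $\chi\in\Irr(H)$ put
$$\mu_\chi(\si,s)=\langle\chi|_S,R^\bS(\si,s)\rangle.$$
This function is $W_H$-invariant. For $\KK=\KK(\si,s)=(\Sigma,c)$, let $K$ be the
finite group of fixed points of the centraliser, and put
$\Om=\Stab_{W_H}(s,\KK)/W(\Sigma)$. The group $\Om$ acts on $\Uch(\KK)$.

\begin{thm}\label{thm:jordan}
The set $\Irr(H)$ is in bijection with the $W_H$-classes of quadruples
$(s,\KK,\rho,\eta)$, with $(s,\KK)$ as above, $\rho\in\Uch(\KK)$ and
$\eta\in\Irr(\Om_\rho)$, in such a way that the corresponding character $\chi$
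has the following properties.
\begin{enumerate}[\rm(a)]
\item $\mu_\chi(\si,s')=0$ unless $(s',\KK(\si,s'))$ is $W_H$-conjugate to
 $(s,\KK)$. For $\si\in c$,
 $$\mu_\chi(\si,s)=\pm\,\eta(1)\sum_{\rho'\in\Om\rho}m_{\rho'}(\si),$$
 with a sign depending only on the class of $(s,\KK)$.
\item Up to a power of $p$, $\ \dfrac{|H|}{\chi(1)}$ equals
 $\dfrac{|\Om_\rho|}{\eta(1)}\cdot\dfrac{|K|}{\rho(1)}$.
\end{enumerate}
\end{thm}

For $\bC=\bG$ we have $H=G$, and this is Lusztig's theorem \cite{Lu88}.

\begin{proof}
Let $\bT_1$ be the quotient of an $F$-stable Borel subgroup of $\bS$ by its
unipotent radical. Automorphisms of $\bS$ act canonically on $\bT_1$. So $H$ acts
on the regular embedding $\wt\bS=(\bS\times\bT_1)/Z(\bS)$, and
$\Gamma=\Irr(\wt S/S)\rtimes A$ acts on $\Irr(\wt S)$.

Jordan decomposition labels $\Irr(\wt S)$ by $W_S$-classes of triples
$(\wt s,\KK,\rho)$. The character $\wt\psi$ with this label has multiplicity
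$\pm m_\rho(\si)$ in $R^{\wt\bS}(\si,\wt s)$, and degree
$\rho(1)|S|_{p'}/|K|_{p'}$. The labelling can be chosen compatible with
multiplication by $\Irr(\wt S/S)$ \cite[Thm~7.1]{DM90} and with automorphisms
\cite[Thm~3.1]{CS13}.

The kernel of $\wt s\mapsto s$ is a central torus whose $F$-fixed points form the
group $\Irr(\wt S/S)$. The stabiliser of $\wt s$ in $W_S$ is $W(\Sigma)$. Hence the
$\Gamma$-orbits on $\Irr(\wt S)$ correspond to the $W_H$-classes of triples
$(s,\KK,\rho)$. Moreover, $v\mapsto(v(\wt s)^{-1}\wt s,\,vW_S)$ induces an
isomorphism $\Om_\rho\cong\Gamma_{\wt\psi}$.

Every irreducible character of $H$ occurs in $Y=\Ind_S^H(\wt\psi|_S)$ for exactly
one $\Gamma$-orbit of characters $\wt\psi$. Let $M$ afford $\wt\psi$. As $\wt S/S$
is abelian, the endomorphism algebra of a module affording $Y$ is
$$\bigoplus_{a\in A}\Hom_S(M,{}^aM)=\bigoplus_{(z,a)\in\Gamma}
 \Hom_{\wt S}(M,z\otimes{}^aM).$$
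This is a twisted group algebra of $\Gamma_{\wt\psi}$. By
Proposition~\ref{prop:one} it has a one-dimensional module, so the twist is
trivial. Thus $Y=\sum_\eta\eta(1)\chi_\eta$, with distinct irreducible $\chi_\eta$
indexed by $\eta\in\Irr(\Om_\rho)$.

Both $Y|_S$ and the average of the $\wt S$-conjugates of $\chi_\eta|_S$ are
multiples of the same orbit sum under $\wt S$ and $H$. Their scalar products
with $\wt\psi|_S$ are $|\Om_\rho|$ and $\eta(1)$ respectively. So the average is
$(\eta(1)/|\Om_\rho|)\,Y|_S$. Evaluating at $1$ gives (b). Since $R^\bS(\si,s)$ is
the restriction of $R^{\wt\bS}(\si,\wt s)$, we also get
$$\mu_{\chi_\eta}(\si,s)=\frac{\eta(1)}{|\Om_\rho|}\sum_{\gamma\in\Gamma}
 \langle\gamma\wt\psi,R^{\wt\bS}(\si,\wt s)\rangle,$$
and likewise for any other $s'$. This is (a).
\end{proof}

\section{A normalisation of $d$-Harish-Chandra theory}\label{sec:dHC}

We recall the results of \cite[\S3]{BMM93}. The set $\Uch(\KK)$ is partitioned
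into series $\cE(\KK,\ka)$, indexed by the conjugacy classes of unipotent
$d$-cuspidal pairs $\ka=(\LL,\la)$. The relative Weyl group $W_\KK(\ka)$ is a
complex reflection group on the $\zeta$-eigenspace attached to the centre of
$\LL$. It is irreducible if $\KK$ is \emph{$F$-simple}, that is, if its coset
permutes the components transitively. Its parabolic subgroups are the groups
$W_\MM(\ka)$, for the $d$-split Levi subsystems $\LL\le\MM\le\KK$. By
\cite[Thm~3.2]{BMM93} there is a conjugation-stable family of isometries
$J^\MM:\ZZ\Irr(W_\MM(\ka))\to\ZZ\cE(\MM,\ka)$ with $J^\LL(1)=\la$ and
\begin{equation}\label{eq:BMM}
R_\MM^\KK\circ J^\MM=J^\KK\circ\Ind_{W_\MM(\ka)}^{W_\KK(\ka)}.
\end{equation}

The $J^\MM$ are not unique, and their choice depends on $\KK$. We need to use
the same isometry for $\MM$ in two different ambient systems. To adjust the
choices we use the following version of the ``KZ twist'', which goes back to
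Opdam and to Berest and Chalykh \cite{BC11}.

\begin{lem}\label{lem:twist}
Let $R$ be a complex reflection group. Suppose given permutations $\tau_P$ of
$\Irr(P)$ for the parabolic subgroups $P$ of rank one, compatible with
conjugation. Then there are permutations $\tau_P$ of $\Irr(P)$ for all other
parabolic subgroups such that $\tau_R(\vhi)|_P=\tau_P(\vhi|_P)$ for all $P$ and
all $\vhi\in\Irr(R)$.
\end{lem}

\begin{proof}
The generic Hecke algebra $\cH(R)$ of \cite{BMR98} has a parameter $u_{Q,\theta}$
for each class of rank one parabolic subgroups $Q$ and each
$\theta\in\Irr(Q)$. There are homomorphisms $\cH(P)\to\cH(R)$, and $\cH(P)$ is
free of rank $|P|$ over $\CC[u^{\pm1}]$ \cite{Et17}. Let $r_Q$ be the
distinguished generator of $Q$. At each of the two points
$u_{Q,\theta}=\theta(r_Q)$ and $u_{Q,\theta}=\tau_Q(\theta)(r_Q)$, these
homomorphisms specialise to the inclusions $\CC P\subseteq\CC R$.

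The parameters for which all $\cH(P)$ are semisimple form a Zariski open set,
so the two points can be joined by a path in it. Deforming the irreducible
characters along this path gives permutations of the sets $\Irr(P)$. They
commute with restriction, as multiplicities are locally constant. In rank one
they are the prescribed permutations.
\end{proof}

Call a reflection group \emph{tame} if it has rank at most one, or is a direct
product of symmetric groups, or is $G_4$. Parabolic subgroups of tame groups are
tame.

\begin{prop}\label{prop:norm}
One can choose isometries
$I^\KK_\ka:\ZZ\Irr(W_\KK(\ka))\to\ZZ\cE(\KK,\ka)$, for all twisted root systems
$\KK$ and all unipotent $d$-cuspidal pairs $\ka=(\LL,\la)$ of $\KK$, with
$I_\ka^\LL(1)=\la$, such that
\begin{enumerate}[\rm(a)]
\item they commute with all isomorphisms of pairs $(\KK,\ka)$; and
\item $R_\MM^\KK\circ I^\MM_\ka=I_\ka^\KK\circ\Ind_{W_\MM(\ka)}^{W_\KK(\ka)}$ for
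 all $d$-split $\LL\le\MM\le\KK$ with $W_\MM(\ka)$ tame.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the number of roots. On a product we take the tensor product
of the isometries for the factors. So let $\KK\ne\LL$ be $F$-simple, put
$R=W_\KK(\ka)$, and assume that the $I^\MM$ have been defined for all smaller
systems. It suffices to find one isometry that satisfies (b) and is equivariant
under $\Gamma=\Aut(\KK,\ka)$. We can then transport it to all isomorphic pairs.

\emph{Step 1: property {\rm(b)}.} Take a family $(J^\MM)$ as in \eqref{eq:BMM}.
If $R$ has rank one, then $J^\KK$ satisfies (b). Otherwise, for $\MM<\KK$ and
$P=W_\MM(\ka)$, consider the signed permutation $\pi_P=(I^\MM)^{-1}J^\MM$ of
$\Irr(P)$. By adjunction, the component of ${}^*R_\MM^\KK J^\KK(\vhi)$ in the
series of $\ka$ is $I^\MM(\pi_P(\vhi|_P))$. So (b) holds for $J^\KK$ and $\MM$
precisely when
\begin{equation}\label{eq:pi}
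\pi_P(\vhi|_P)=\vhi|_P\qquad\text{for all }\vhi\in\Irr(R).
\end{equation}
Suppose \eqref{eq:pi} holds for a tame $P'<P$. Then transitivity of Lusztig
restriction, with (b) inside $\MM$, gives
\begin{equation}\label{eq:pi2}
\pi_P(\vhi|_P)|_{P'}=\vhi|_{P'}.
\end{equation}

Let $P$ have rank one. Taking $P'=1$ shows that $\pi_P$ preserves the degree of
the regular character, so it is a permutation without signs. These permutations
are compatible with conjugation. Extend them by Lemma~\ref{lem:twist} and replace
each $J^\MM$ by $J^\MM\tau_P^{-1}$. This preserves \eqref{eq:BMM}, and now
$\pi_P=1$ in rank one.

We prove \eqref{eq:pi} for tame $P\ne R$ of rank at least two, by induction on
the rank. Call an element of $P$ \emph{elliptic} if it lies in no proper
parabolic subgroup of $P$. Let $\cA$ be the space of restrictions to $P$ of class
functions on $R$. By \eqref{eq:pi2}, $\pi_Ph-h$ is supported on the elliptic
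elements for every $h\in\cA$. If $h$ vanishes on them, this difference is
orthogonal to $h$. It is then zero, because $\pi_P$ is an isometry.

If $P$ is a product of symmetric groups, it has just one elliptic class. Also
$\pi_P(1_P)$ is an irreducible character up to sign, with value $1$ at the
identity and at all reflections. So $\pi_P(1_P)=1_P$, and $\pi_P$ is the identity
on $\cA$. If $P=G_4$, let $r\in P$ be a reflection. The characteristic functions
of the classes of $1,r,r^2$ lie in $\cA$, so they are fixed by $\pi_P$. Thus
$\pi_P$ preserves restrictions to $\langle r\rangle$. These separate the seven
irreducible characters of $G_4$, so $\pi_P=1$. This proves (b) for $J^\KK$.

\emph{Step 2: equivariance.} Let $\si$ lie in the coset of $\LL$. Let
$\Gamma_0\le\Gamma$ be generated by $\si$ and the stabiliser of $\ka$ in the Weyl
group. It acts trivially on $\Irr(R)$ and on $\Uch(\KK)$. Unless $\KK$ has
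untwisted type $D_{2n}$ (over some extension of $\FF_q$), we have
$\Gamma=\langle\Gamma_0,-1\rangle$. Here $-1$ also acts trivially on both sets
\cite[Thm~2.5]{Ma08}, and we are done.

So assume type $D_{2n}$. The \emph{profile} of $\vhi\in\Irr(R)$ is the family of
its restrictions to the proper tame parabolic subgroups. The profile of
$\rho\in J^\KK(\Irr(R))$ is the family of the $\ka$-components of the
${}^*R_\MM^\KK\rho$, pulled back by $I^\MM$, for the same subgroups. Property (b)
says that an isometry preserves profiles. By induction, both profile maps are
$\Gamma$-equivariant. We claim that an element of $\Gamma$ that fixes a profile
fixes all $\vhi$ and all $\rho$ with that profile. Given this, we keep $J^\KK$ on
one fibre from each $\Gamma$-orbit of profiles and transport it to the other
fibres. That yields the required isometry.

Let $\gamma\in\Gamma$ induce a graph automorphism of order $2$. Among unipotent
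characters it moves exactly those with degenerate symbols \cite[Thm~2.5]{Ma08}.
We use the description of the series by hooks and cohooks in \cite[\S3]{BMM93}.
If the symbol of $\la$ is not degenerate, then $R=G(2e,1,a)$ and $\gamma$ acts
trivially on both sets. Otherwise (this includes the empty symbol)
$R=G(2e,2,a)$, and $\gamma$ acts as an element of $G(2e,1,a)\setminus R$. It then
moves exactly the two constituents $\vhi^\pm$ of each character of $G(2e,1,a)$
labelled by a repeated $e$-multipartition $(\alpha,\alpha)$. The series contains
equally many degenerate unipotent characters.

Write $a=2b$. The character $(\alpha,\alpha)$ is induced from $G(2e,1,b)^2$, with
summands indexed by the $b$-subsets of $\{1,\dots,a\}$. The involution whose
eigenspaces afford $\vhi^\pm$ maps each subset to its complement. A product $g$
of $b$ disjoint transpositions does the same for exactly $2^b$ subsets, which are
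permuted transitively by $\fS_2^b$. Taking traces gives
$$(\vhi^+-\vhi^-)(g)=\pm2^b\alpha(1)\ne0,$$
where $\alpha(1)$ is the degree of the character of $G(e,1,b)$ labelled by
$\alpha$. As $g$ lies in the tame parabolic subgroup $\fS_2^b$, we see that
$\gamma$ fixes $\vhi$ if and only if it fixes its profile. So the number of $\rho$
with $\gamma$-fixed profile equals the number of $\gamma$-fixed $\vhi$. That is
also the number of $\gamma$-fixed $\rho$. The claim follows for $\gamma$.

Finally let $\gamma$ induce triality on $D_4$. Each unipotent character moved by
$\gamma$ is degenerate for a suitable labelling of the diagram. So $\gamma$ acts
trivially on both sets if $R$ has rank one. Otherwise $\LL$ is a torus, $R$ is
$W(D_4)$ or $G(4,2,2)$, and $\Gamma/\Gamma_0=\fS_3$ has no orbit of length $6$ on
either set. Hence on any character that it moves, $\gamma$ acts like one of the
three involutions. The claim follows from the previous case.
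\end{proof}

We record two further properties.

\begin{lem}\label{lem:ext}
Let $R=W_\KK(\ka)$, $\vhi\in\Irr(R)$ and $\rho=\pm I^\KK_\ka(\vhi)\in\Uch(\KK)$.
\begin{enumerate}[\rm(a)]
\item $\vhi$ extends to its stabiliser in $R^+=\Aut(\KK,\ka)/W_\LL$, where $W_\LL$
 is the Weyl group of $\LL$.
\item Let $K\ge L$ be finite reductive groups of types $\KK,\LL$, and let $\ell$
 be an odd prime modulo which $q$ has order $d$. Then
 $(|K|/\rho(1))_\ell=(|R|/\vhi(1))_\ell\,(|L|/\la(1))_\ell$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The group $R^+$ is a direct product of wreath products of the corresponding
groups for $F$-simple systems. So we may assume that $\KK$ is $F$-simple. The
coset of $\LL$ is a central element $\si$ of $R^+$. Thus $\vhi$ has an extension to
$R\langle\si\rangle$ that is invariant in $R^+_\vhi$. It extends further, because
$R^+/R\langle\si\rangle$ is a subquotient of $\fS_3$.

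(b) This is known; we recall the argument. Note that
$\vhi(1)=\pm\langle\rho,R_\LL^\KK(\la)\rangle$. By \cite[Thm~4.2]{Ma07}, the
quotient $\rho(1)|R|/(\vhi(1)\la(1)|K:L|_{p'})$ is the value at $q$ of a rational
function over $\QQ$. Its zeros and poles lie at $0$ and at roots of unity, and its
value at $\zeta$ is $\pm1$. For $i\ne d$, the numbers $\Phi_i(q)$ and
$\Phi_i(\zeta)$ have the same $\ell$-adic valuation, namely $1$ if $i/d$ is a
power of $\ell$ and $0$ otherwise. So the quotient is an $\ell$-adic unit.
\end{proof}

\section{The subnormaliser conjecture for all characters}\label{sec:conj}

\subsection{The generic bijection}

Keep the notation of Section~\ref{sec:gen}. A \emph{cuspidal datum} is a triple
$\ka=(s,\LL,\la)$ as follows.
\begin{itemize}
\item $s\in\bT^*$, and $\LL=(\Sigma,c)$ where the elements of $c\subseteq W\phi$
 fix $s$.
\item $\Sigma=\Delta(s)\cap U^\perp$, where $U=U(\ka):=V^{W(\Sigma)}\cap V(\si)$
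 for any $\si\in c$.
\item $\la\in\Uch(\LL)$ is $d$-cuspidal.
\end{itemize}
Call $\ka$ \emph{admissible} if $c\subseteq W_S\phi$ and
$\Delta\cap U^\perp\subseteq\Delta_S$. The group $W$ acts on cuspidal data, and
$W_H$ preserves admissibility.

\begin{lem}\label{lem:fusion}
If $w\in W$ and both $\ka$ and $w\ka$ are admissible, then $w\in W_H$.
\end{lem}

\begin{proof}
In a reflection coset, every $\zeta$-eigenspace lies in one of maximal dimension,
and the maximal ones are conjugate under the reflection group
\cite[Thms~3.4 and~6.2]{Spr74}. Applying this to $W_S\phi$, we may assume that
both $U=U(\ka)$ and $wU$ lie in $V_d$. Then $\phi$ and $w^{-1}\phi w$ both act on
$U$ as $\zeta$. So $V_d$ and $w^{-1}V_d$ are maximal eigenspaces for the coset
$W_U\phi$, and hence are conjugate under $W_U$. Thus $w\in N_W(V_d)W_U$. Finally,
$W_U\le W_S$ by admissibility.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
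We may assume $\bS\ne\bG$. We treat $X=G$ and $X=H$ together. Let
$(\Delta_X,W_X)$ stand for $(\Delta,W)$, respectively $(\Delta_S,W_H)$.
Theorem~\ref{thm:jordan} applies to both groups. We write $\KK_X(\si,s)$ for the
twisted root system with roots $\Delta_X\cap\Delta(s)$.

\emph{Step 1: a common labelling.} Let $\ka=(s,\LL,\la)$ be admissible, with
$\LL=(\Sigma,c)$, and put $\KK_X=\KK_X(\si,s)$ for $\si\in c$. Then $(\LL,\la)$ is a
$d$-cuspidal pair of $\KK_X$ for both choices of $X$. By Lemma~\ref{lem:fusion},
the group
$$\cW(\ka)=\Stab_{W_X}(\ka)/W(\Sigma)$$
does not depend on $X$. It contains $R_X=W_{\KK_X}(\ka)$ as a normal subgroup.
Let $\Irr(X\mid\ka)$ be the set of characters labelled by some
$(s,\KK_X,\rho,\eta)$ with $\rho\in\cE(\KK_X,\ka)$. These sets are disjoint for data
that are not $W_X$-conjugate.

Write $\rho=\pm I_\ka^{\KK_X}(\vhi_0)$. An element of $\Om$ that maps $\rho$ into
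$\cE(\KK_X,\ka)$ fixes the class of $\ka$, so it is represented in $\cW(\ka)$.
Proposition~\ref{prop:norm}(a) therefore gives
$\Om_\rho=\cW(\ka)_{\vhi_0}/R_X$. By Lemma~\ref{lem:ext}(a), pulled back to
$\cW(\ka)$, the character $\vhi_0$ has an extension $\hat\vhi_0$ to
$\cW(\ka)_{\vhi_0}$. Attach to $(\rho,\eta)$ the character $\vhi$ of $\cW(\ka)$
induced from $\hat\vhi_0\eta$. By the theorems of Clifford and Gallagher, this
yields a bijection
$$\Irr(\cW(\ka))\to\Irr(X\mid\ka),\qquad\vhi\mapsto\chi^X_{\ka,\vhi}.$$
Here $\vhi|_{R_X}$ is $\eta(1)$ times the orbit sum of $\vhi_0$.

By Lemma~\ref{lem:fusion}, two admissible data are $W$-conjugate if and only if
they are $W_H$-conjugate. Letting $\ka$ run over representatives, we obtain a
bijection
$$f:\bigsqcup_\ka\Irr(G\mid\ka)\to\bigsqcup_\ka\Irr(H\mid\ka),\qquad
 \chi^G_{\ka,\vhi}\mapsto\chi^H_{\ka,\vhi}.$$

\emph{Step 2: the Levi subsystems coming from $\bC$.} A pair $(\bT',\theta)$ with
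$\bT'\le\bC$ corresponds to a pair $(\si,s')$ with $\si\in W_C\phi$, and this pair
describes it in $\bC$, in $\bS$ and in $\bG$. Let $\MM$ be the twisted root system
with roots $\Delta_C\cap\Delta(s')$ and coset containing $\si$. It is the $d$-split
Levi subsystem of $\KK_X(\si,s')$ cut out by $U_C$, for both choices of $X$. Each
$d$-cuspidal pair of $\MM$ gives a cuspidal datum $\ka'$ with $U(\ka')\ge U_C$. So
$\ka'$ is admissible.

Moreover $W_\MM(\ka')$ is tame. In case (i) of Proposition~\ref{prop:list} it has
rank at most one. In case (ii), the factors of $\MM$ of positive $d$-rank again
have types $A_n(\pm q^e)$ with $\pm\zeta^e=1$. Such a factor has a single series,
whose relative Weyl group is $\fS_{n+1}$. In case (iii), $W_\MM(\ka')$ has rank at
most one or is a reflection subgroup of rank two of $G_4$, hence is $G_4$.

\emph{Step 3: multiplicities.} Let $\chi=\chi^X_{\ka,\vhi}$. We claim that, with a
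sign independent of $(\si,s')$,
\begin{equation}\label{eq:mult}
\pm\mu_\chi(\si,s')=\sum_{\ka'}m_{\rho(\ka')}(\si),\qquad
\rho(\ka'):=I^\MM_{\ka'}\big(\vhi'|_{W_\MM(\ka')}\big).
\end{equation}
Here $\ka'$ runs over the classes of cuspidal data of $\MM$ that are $W$-conjugate
to $\ka$, and $\vhi'\in\Irr(\cW(\ka'))$ is the corresponding conjugate of $\vhi$.

By Lemma~\ref{lem:fusion} these $\ka'$ are $W_X$-conjugate to $\ka$. So by
Theorem~\ref{thm:jordan}(a), both sides vanish unless $(s',\KK_X(\si,s'))$ is
$W_X$-conjugate to $(s,\KK_X)$. After conjugating $(\ka,\vhi)$ we may assume that
the two are equal. Step~1 and Proposition~\ref{prop:norm}(a) give
$$\pm\eta(1)\sum_{\rho'\in\Om\rho}\rho'
 =\sum_{\ka''}I^{\KK_X}_{\ka''}\big(\vhi''|_{W_{\KK_X}(\ka'')}\big).$$
Here $\ka''$ runs over the $\Om$-orbit of the class of $\ka$ in $\KK_X$, and $\vhi''$
is the conjugate of $\vhi$. Now apply ${}^*R_\MM^{\KK_X}$, which does not change
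$m(\si)$. By Step~2 and Proposition~\ref{prop:norm}(b), the right-hand side becomes
$\sum_{\ka'}\rho(\ka')$. With Theorem~\ref{thm:jordan}(a) this proves
\eqref{eq:mult}.

The same argument shows that $\mu_\chi(\si,s')=0$ if $\chi$ lies in no
$\Irr(X\mid\ka)$ with $\ka$ admissible. The right-hand side of \eqref{eq:mult} does
not depend on $X$. Hence $f$ restricts to a bijection
$\Irr(G\mid\bC)\to\Irr(H\mid\bC)$ satisfying (1).

\emph{Step 4: values and degrees.} For $g$ as in (2), the Curtis--Schewe formula
\cite[Cor.~3.3.13]{GM20} gives $\chi(g)={}^*R_\bC^\bG(\chi)(g)$ for characters of
$G$. Likewise $\chi(g)={}^*R_\bC^\bS(\chi|_S)(g)$ for characters of $H$. The value of
a class function of $C$ at a semisimple element is determined by its scalar
products with the Deligne--Lusztig characters \cite[7.5, 7.6]{DL76}. So (2) follows
from (1).

Let $\ell$ be as in (3) and $\chi=\chi^X_{\ka,\vhi}$. By
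Theorem~\ref{thm:jordan}(b) and Lemma~\ref{lem:ext}(b),
$$\Big(\frac{|X|}{\chi(1)}\Big)_\ell
 =\Big(\frac{|\Om_\rho|\,|R_X|}{\eta(1)\vhi_0(1)}\cdot\frac{|L|}{\la(1)}\Big)_\ell
 =\Big(\frac{|\cW(\ka)|}{\vhi(1)}\cdot\frac{|L|}{\la(1)}\Big)_\ell.$$
This is independent of $X$. Taking $\chi=1_G$ shows that $|H|_\ell=|G|_\ell$, and
(3) follows.
\end{proof}

\subsection{Abelian Sylow subgroups}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $x\ne1$.

\emph{Frobenius maps, $\ell\ne p$.} Let $d$ be the order of $q$ modulo $\ell$. We
use \cite[\S2]{Ma14} and \cite[Prop.~2.1]{Ma26a}. The prime $\ell$ is odd and good,
and it does not divide the order of the centre of the finite group of simply
connected type. The element $x$ lies in a Sylow $d$-torus $\bT_d$. The group
$\bC=C_\bG^\circ(x)$ is a $d$-split Levi subgroup with $C_G(x)=C$, and
$\Sub_G(x)=\langle C,N\rangle\le H$.

For simply connected $\bG$, Malle has shown that $\Sub_G(x)=H$, with the single
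exception of $J_2<G_2(4)$ at $\ell=5$; see \cite[Thms~3.1, 3.2 and \S4]{Ma26a} and
Remark~\ref{rem:E8} below. The equality passes to the other isogeny types, since
$H$ is generated by $T\le C$ and the image of its simply connected counterpart.
For $y$ as in the statement, $xy\in C$ is semisimple and
$C_\bG^\circ(xy)\le\bC$. So Theorem~\ref{thm:generic} gives (1) and (2). The case of
$J_2$ is settled in the proof of \cite[Prop.~3.3]{Ma26a}.

\emph{Suzuki and Ree groups, $\ell\ne p$.} First let $\ell$ be odd. By
\cite[Thm~5.11]{Ma25} we may assume that $x$ is picky, that $\bT=C_\bG(x)$ is a
maximal torus which is the centraliser of a Sylow torus, and that
$\Sub_G(x)=N=N_G(\bT)$. Let $\theta\in\Irr(T)$. Jordan decomposition and
\cite[Thm~3.2]{BMM93} give
$$R_\bT^\bG(\theta)=\sum_{\vhi\in\Irr(N_\theta/T)}\pm\vhi(1)\chi_{\theta,\vhi},$$
with distinct irreducible characters for distinct $N$-classes of pairs
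$(\theta,\vhi)$. For $\theta\ne1$, the group $N_\theta/T$ is a relative Weyl group in
a proper semisimple centraliser. It is cyclic, or it is $\fS_3$ for the centraliser
of type $\tw2A_2$ in $\tw2F_4$. So every $\theta$ has an extension $\hat\theta$ to
$N_\theta$. By the Curtis--Schewe formula, $\chi_{\theta,\vhi}$ and
$\Ind_{N_\theta}^N(\hat\theta\vhi)$ agree on all $xy$ up to one sign, and all other
characters of $G$ vanish there. On both sides, the characters not vanishing at $x$
have degree prime to $\ell$ \cite[Prop.~4.5]{Mo26}.

If $\ell=2$, then $G$ has type $\tw2G_2$. Unless $G=\tw2G_2(3)$, the subgroup
$C_G(x)$ is maximal and does not contain a Sylow $2$-normaliser, so $\Sub_G(x)=G$.
For $\tw2G_2(3)$ the subnormaliser is $2^3{:}7{:}3$, and only $y=1$ occurs. In both
groups the characters not vanishing at $x$ have odd degree, and take the value
$\pm1$ six times and $\pm3$ twice.

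\emph{The defining prime.} If $G=\tw2B_2(2)$, then $\Sub_G(x)=C_4$ and restriction of
the linear characters is the required bijection. Otherwise $G$ is $\SL_2(q)$ or
$\PGL_2(q)$, $\Sub_G(x)$ is a Borel subgroup, and $y\in Z(G)$. In both groups all
characters not vanishing at $x$ have degree prime to $p$. If $Z(G)=1$, each group
has $q$ of them, all with value $\pm1$. If $|Z(G)|=2$, then above each central
character each group has $(q-1)/2$ characters with value $\pm1$, and two more with
values $(-1\pm\sqrt{q^*})/2$ up to sign, where $q^*=(-1)^{(q-1)/2}q$.

\emph{Central quotients.} In all cases $Z(G)$ is an $\ell'$-group, so
$\Sub_{G/Z}(xZ)=\Sub_G(x)/Z$. Taking $y\in Z(G)$ in (2) shows that $f$ preserves
central characters. Hence $f$ descends to $G/Z$.
\end{proof}

\begin{rem}\label{rem:E8}
One entry in \cite[Tab.~2]{Ma26a} needs a comment. For $G=E_8(q)$, $d=8$ and
$C=\Phi_8.A_1(q^4)$ it gives the subnormaliser $D_4(q^2).W(G_2)$, whereas $H=G$ by
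Proposition~\ref{prop:list}. Let $\bD$ be the $N$-stable subgroup of type $D_4D_4$.
If $C$ lay in $D_4(q^2).W(G_2)$, then the perfect group $[C,C]$ would lie in $\bD$.
So $\bD$ would contain a root of $\bC$, hence all roots of $\bC$ and of its
$N$-conjugates. These are $96$ roots, but $\bD$ has only $48$. By the list of
overgroups of $N$ in \cite[Thm~3.1]{Ma26a}, it follows that $\Sub_G(x)=G=H$ here.
\end{rem}

\begin{rem}\label{rem:unip}
Theorem~\ref{thm:main} says that two multisets coincide, namely those formed by the
$\ell$-parts of the degrees together with the value functions $y\mapsto\chi(xy)$,
taken up to sign. So any injection with properties (1) and (2) on a subset of
$\Irr^x(G)$ extends to a bijection with these properties. In particular, $f$ can be
chosen to extend the bijection of \cite{Ma26b} on the unipotent characters.
\end{rem}

\end{document}
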